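\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}_\xi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}[1]{\mathcal{U}_{#1}(\mathfrak{g})}
\newcommand{\D}[1]{\mathcal{D}_{#1}(\mathfrak{g})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The quantum double and Malle's $\Z$-modular data]{Untwisting the quantum
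double: a short proof of Lacabanne's categorification of $\Z$-modular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This article gives a short proof of a theorem of Lacabanne \cite{double} on the
Fourier matrices of complex reflection groups. Malle \cite{malle} divided the
unipotent characters of $G(d,1,N)$ into families, each carrying a Fourier matrix
$\mathbb{S}$ and a diagonal matrix $\mathbb{T}$ of Frobenius eigenvalues. Cuntz
\cite{cuntz} proved that the Verlinde formula applied to $\mathbb{S}$ returns
integers. Some may be negative, so modular categories do not suffice to explain
these $\Z$-modular data.

Bonnaf\'e and Rouquier \cite{BR} found a categorical explanation for cyclic
groups. Lacabanne recast it in terms of fusion categories with a non-trivial
symmetric center \cite{slightly}. He then built such a category
$\cZ=\Z(\cT)\rtimes\mathcal{S}$ from tilting modules for the Drinfeld double of a
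quantum Borel algebra of $\mathfrak{sl}_{n+1}$, and obtained the following result.

\begin{thmintro}[\cite{double}]\label{thm:main}
Let $n\geq 1$, $d\geq n+1$, and let $\xi$ be a primitive $2d$-th root of unity.
\begin{enumerate}
\item The symmetric center of $\cZ$ is equivalent to $\Rep(\Z/(n+1)\Z)$ for even
$n$, and to $\Rep\left(\Z/(n+1)\Z,\frac{n+1}{2}\right)$ for odd $n$.
\item The $\Z$-modular datum $(\tilde S,T)$ of $\cZ$ is that of a family
$\mathcal{F}$ of unipotent characters of $G\bigl(d,1,\frac{n(n+1)}{2}\bigr)$.
Precisely, the unit object corresponds to the special character, and
\[
  \mathbb{S}=u\,D\tilde SD^{-1},\qquad \mathbb{T}=T,
\]
where $D$ is a diagonal matrix of signs and $u^2=(-1)^{n(n-1)/2}$.
\end{enumerate}
\end{thmintro}

The factors $u$ and $D$ are those of \cite[\S5.4]{double}. The introduction of
that paper prints $d\geq n$, but $\cZ$ is only constructed there for $d\geq n+1$,
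and $\mathcal{F}$ is empty for $d=n$.

The original proof first develops the representation theory of the double. It
locates the symmetric center by unfolding a character sum over the affine Weyl
group, and determines its structure from fusion rules. It then uses a formula for
the global dimension and compares the two data in root coordinates. We replace
these steps by two observations. First, a diagonal rescaling reduces the modules
over the double to graded modules over the ordinary quantum group. Second, the
simple objects of $\cZ$ are the cyclic rotations of Malle's symbols, and in these
terms the $S$-matrix is the Fourier transform of a finite abelian group,
restricted to antisymmetric functions. \emph{The unitarity of this transform gives
the symmetric center, its orbits and the normalization of $S$.} From the usual
fusion category of $\mathfrak{sl}_{n+1}$ we need only the simple objects and the
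formulas \eqref{eq:classical}. Its modularity, fusion rules and global dimension
are not used, and from \cite{double,slightly} we take only definitions as input.

Both observations have precedents. The splitting of the double goes back to
Drinfeld \cite[\S13]{drinfeld}, and our rescaling is the analogue of the twist used
by Etingof and Gelaki for small quantum groups \cite[Theorem 4.1]{EG}.
Antisymmetrization is built into Malle's definition, and Cuntz \cite{cuntz}
expressed it through exterior powers. Lacabanne \cite{gl} later realized these
powers as $S$-matrices for quantum $\mathfrak{gl}_m$. He thereby treated all
families of $G(d,1,N)$, by a different construction which we do not need.

Section \ref{sec:double} recalls the definition of $\cZ$ and carries out the
rescaling. Section \ref{sec:malle} writes Malle's datum in terms of a finite
Fourier transform. Theorem \ref{thm:main} is proved in Section \ref{sec:comparison}.

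\section{The quantum double at a root of unity}\label{sec:double}

\subsection{Notations}

We fix $n,d,\xi$ as in Theorem \ref{thm:main}, and put
$\mathfrak{g}=\mathfrak{sl}_{n+1}$ and $\zeta=\xi^{-2}$. Fractional powers of $\xi$
refer to a fixed $(n+1)$-th root of $\xi$ of order $2d(n+1)$.

Let $e_0,\ldots,e_n$ be the standard orthonormal basis of $\mathbb{R}^{n+1}$, on
which $W=\mathfrak{S}_{n+1}$ acts. Write $|x|=\sum_ix_i$, and let $p$ be the
orthogonal projection onto the hyperplane $|x|=0$, so that
\begin{equation}\label{eq:proj}
  \ip{p(x)}{p(x')}=\ip{x}{x'}-\frac{|x|\,|x'|}{n+1}.
\end{equation}
The simple roots are $\alpha_i=e_i-e_{i-1}$, the root lattice is
$Q=\{x\in\Z^{n+1}: |x|=0\}$ and the weight lattice is $P=p(\Z^{n+1})$. The half
sum of positive roots is $\rho=p(\delta)$, where $\delta=(0,1,\ldots,n)$. The
alcove $C$ consists of the weights $p(x)-\rho$ with $x\in\Z^{n+1}$ and
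\begin{equation}\label{eq:alcove}
  x_0<x_1<\cdots<x_n<x_0+d.
\end{equation}

In a semisimple braided pivotal category, $c$ denotes the braiding and $\Tr$ the
quantum trace. On simple objects, the $S$-matrix and the twist are given by
\[
  S_{X,Y}=\Tr(c_{Y,X}c_{X,Y}),\qquad \theta_X\dim X=\Tr(c_{X,X}).
\]
An object $X$ is \emph{transparent} if $c_{Y,X}c_{X,Y}$ is the identity for all
$Y$. Transparent objects form the symmetric center. Finally, $\Rep(G,z)$ is
$\Rep(G)$ with the Koszul sign rule for the parity defined by $z$.

\subsection{Tilting modules}

We recall the definitions of \cite{double}. The Hopf algebra $\D{q}$ is generated
by commuting group-like elements $K_i^{\pm1},L_i^{\pm1}$ and by $E_i,F_i$, for
$1\leq i\leq n$. Conjugation by $K_i$ or $L_i$ multiplies $E_j$ by
$q^{\ip{\alpha_i}{\alpha_j}}$ and $F_j$ by $q^{-\ip{\alpha_i}{\alpha_j}}$, the
quantum Serre relations hold, and
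\begin{gather*}
  [E_i,F_j]=\delta_{i,j}\frac{K_i-L_i^{-1}}{q-q^{-1}},\\
  \Delta(E_i)=1\otimes E_i+E_i\otimes K_i,\qquad
  \Delta(F_i)=L_i^{-1}\otimes F_i+F_i\otimes1.
\end{gather*}
Setting $K_i=L_i$ gives $\U{q}$. The integral forms with divided powers specialize
at $q=\xi$ to $\D{\xi}$ and $\U{\xi}$. A vector has weight $(\lambda,\mu)$ if the
Cartan part acts on it through the specialization of the character
$K_i\mapsto q^{\ip{\lambda}{\alpha_i}}$, $L_i\mapsto q^{\ip{\mu}{\alpha_i}}$.

All our modules are finite dimensional sums of weight spaces, with weights of the
form $(\eta+\nu,\eta-\nu)$ for $\eta,\nu\in P$. We call $\nu$ the \emph{degree}.
The modules of degree $0$ are the $\U{\xi}$-modules of type~$1$. A Weyl module is
the specialization of the lattice generated by a highest weight vector in a simple
$\D{q}$-module. A module is \emph{tilting} if it and its dual are filtered by Weyl
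modules.

The pivot is $L_{2\rho}=\prod_iL_i^{a_i}$, where $2\rho=\sum_ia_i\alpha_i$. The
braiding is $c=\mathrm{flip}\circ\kappa\circ\Theta$. Here $\kappa$ multiplies a
tensor of vectors of weights $(\lambda,\mu)$ and $(\lambda',\mu')$ by
$\xi^{\ip{\lambda}{\mu'}}$, and $\Theta=\sum_{\beta\geq0}\Theta_\beta$ is the usual
quasi-$R$-matrix. The first leg of $\Theta_\beta$ is a polynomial of weight $\beta$
in the $E_i$, and the second is a polynomial of weight $-\beta$ in the $F_i$. In
degree $0$ this is the usual braiding; that it is a braiding in general will follow
from Lemma \ref{lem:untwist}.

Let $\cT$ be the category of tilting modules modulo negligible morphisms, and
$\cV$ its part of degree $0$. We use the following classical facts about $\U{\xi}$
(\cite{andersen}, \cite[\S3.3, Theorem 3.3.20]{BK}). The category $\cV$ is a ribbon
fusion category, its simple objects are the Weyl modules $V_\eta$ with $\eta\in C$,
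and
\begin{equation}\label{eq:classical}
  S_{V_\eta,V_{\eta'}}=
  \frac{\sum_{w\in W}\sgn(w)\,\xi^{2\ip{w(\eta+\rho)}{\eta'+\rho}}}
       {\sum_{w\in W}\sgn(w)\,\xi^{2\ip{w\rho}{\rho}}},
  \qquad \theta_{V_\eta}=\xi^{\ip{\eta}{\eta+2\rho}},
\end{equation}
the denominator being non-zero. (The $S$-matrix of \cite{BK} has one of the two
objects dualized. It is computed there for $\xi=\exp(\pi\sqrt{-1}/d)$, and the
other values of $\xi$ follow by Galois conjugation.)

\subsection{Untwisting}

Let $\C_\nu$ be the one-dimensional module of weight $(\nu,-\nu)$. For a
$\U{\xi}$-module $M$, put $M[\nu]=M\otimes\C_\nu$. This is the space $M$ with the
actions of $E_i^{(s)},F_i^{(s)},K_i,L_i$ multiplied respectively by
$z^s,1,z,z^{-1}$, where $z=\xi^{\ip{\nu}{\alpha_i}}$.

The generators of $\D{\xi}$ preserve degrees, and tensoring by $\C_{-\nu}$ takes
degree $\nu$ to degree $0$. So every module is a direct sum of modules $M[\nu]$.
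The space $\Hom(M[\nu],M'[\nu'])$ is $\Hom(M,M')$ if $\nu=\nu'$, and zero otherwise.

\begin{lemma}\label{lem:untwist}
For $m\in M$ and $m'\in M'$ of weights $a$ and $b$, put
$J(m\otimes m')=\xi^{\ip{\nu}{b}}m\otimes m'$. This defines natural and associative
isomorphisms of modules
\[
  J\colon M[\nu]\otimes M'[\nu']\longrightarrow(M\otimes M')[\nu+\nu'].
\]
Moreover,
\[
  J\,c_{M[\nu],M'[\nu']}\,J^{-1}=\xi^{-\ip{\nu}{\nu'}}c_{M,M'}
  \quad\text{and}\quad
  \Tr_{M[\nu]}=\xi^{-2\ip{\rho}{\nu}}\Tr_M .
\]
\end{lemma}

\begin{proof}
If an operator shifts the weight of the second factor by $\gamma$, conjugation by
$J$ multiplies it by $\xi^{\ip{\nu}{\gamma}}$. Put $z=\xi^{\ip{\nu}{\alpha_i}}$ and
$z'=\xi^{\ip{\nu'}{\alpha_i}}$. The coproducts of $E_i^{(k)}$ and $F_i^{(k)}$ are
linear combinations of the operators in the first and second rows below,
respectively, with $s+t=k$. The table compares each action with that on
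$M\otimes M'$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
  \text{operator}&\text{factor on }M[\nu]\otimes M'[\nu']
    &\text{after conjugation by }J\\ \hline
  E_i^{(s)}\otimes K_i^sE_i^{(t)}&z^s(z')^{k}&(zz')^{k}\\
  F_i^{(s)}L_i^{-t}\otimes F_i^{(t)}&z^t&1\\
  \Theta_\beta&\xi^{\ip{\nu}{\beta}}&1
\end{array}
\]
Since $J$ preserves weights, the first two rows show that it is a morphism of
modules. On a triple tensor of weights $a,b,b'$, both ways of applying $J$ give the
factor $\xi^{\ip{\nu}{b}+\ip{\nu+\nu'}{b'}}$, which proves associativity. By the
third row, the formula for $c$ reduces to the equality of exponents
\[
  \ip{\nu'}{a}+\ip{a+\nu}{b-\nu'}-\ip{\nu}{b}=\ip{a}{b}-\ip{\nu}{\nu'}.
\]
The last formula holds because $L_{2\rho}$ acts on $\C_\nu$ by
$\xi^{-2\ip{\rho}{\nu}}$.
\end{proof}

The shift by $\nu$ also exists over $\Z[q^{\pm1}]$, where it rescales divided powers
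by units, so it matches Weyl modules with Weyl modules. By the lemma, it preserves
negligible morphisms and $M[\nu]^*\simeq M^*[-\nu]$. Thus $\cT$ is the category of
$P$-graded objects of $\cV$, with braiding and traces rescaled as in the lemma. Its
simple objects are the $V_\eta[\nu]$, written $L_\xi(\eta+\nu,\eta-\nu)$ in
\cite{double}. For $X=V_\eta[\nu]$ and $X'=V_{\eta'}[\nu']$, the quantities
\eqref{eq:classical} get multiplied by $\xi^{-2\ip{\nu}{\nu'}-2\ip{\rho}{\nu+\nu'}}$
and $\xi^{-\ip{\nu}{\nu+2\rho}}$. Therefore
\begin{equation}\label{eq:ST}
\begin{aligned}
  S_{X,X'}&=
  \frac{\sum_{w}\sgn(w)\,
    \xi^{2\ip{w(\eta+\rho)}{\eta'+\rho}-2\ip{\nu+\rho}{\nu'+\rho}}}
       {\sum_{w}\sgn(w)\,\xi^{2\ip{w\rho}{\rho}-2\ip{\rho}{\rho}}},\\
  \theta_X&=\xi^{\ip{\eta+\rho}{\eta+\rho}-\ip{\nu+\rho}{\nu+\rho}}.
\end{aligned}
\end{equation}

\subsection{The integral subcategory and its partial modularization}

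The tensor subcategory $\Z(\cT)$ consists of the sums of objects $V_\eta[\nu]$ with
$\eta-\nu\in Q$. Its braiding involves only integral powers of $\xi$. Its
subcategory $\mathcal{S}$ is generated by the $\C_\nu$ with $\nu\in dQ$, which by
Lemma \ref{lem:untwist} are transparent, of dimension $1$ and of twist $1$. M\"uger's
crossed product \cite{mueger} $\cZ=\Z(\cT)\rtimes\mathcal{S}$ has the same objects,
braiding and pivotal structure as $\Z(\cT)$, and its morphisms
are\footnote{Composition uses associative isomorphisms
$\C_{d\beta}\otimes\C_{d\gamma}\simeq\C_{d(\beta+\gamma)}$, which must be compatible
with the braiding. One may take multiplication by $(-1)^{d\,b(\beta,\gamma)}$, where
$b$ is an integral bilinear form on $Q$ with
$b(\beta,\gamma)+b(\gamma,\beta)=\ip{\beta}{\gamma}$. They play no role below.}
\[
  \Hom_{\cZ}(X,Y)=\bigoplus_{\nu\in dQ}\Hom_{\cT}(X,\C_\nu\otimes Y).
\]
So $\cZ$ is a fusion category graded by $P/dQ$, the formulas \eqref{eq:ST} hold in
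it, and
\[
  \Irr(\cZ)=\{V_\eta[\nu] : \eta\in C,\ \nu\in P/dQ,\ \eta\equiv\nu \bmod Q\}.
\]

\section{Malle's datum as a finite Fourier transform}\label{sec:malle}

\subsection{Set up}

Consider the group of order $d^{2n}$
\[
  H=\{(x,y)\in(\Z/d\Z)^{n+1}\times(\Z/d\Z)^{n+1} : y_0=0,\ |x|=|y|\},
\]
on which $W$ acts by $w(x,y)=(wx,y)$. Let $H^+$ be the subset where
$0\leq x_0<\cdots<x_n<d$, and let $o=(\delta,\delta)\in H^+$. For $h=(x,y)$ and
$h'=(x',y')$, put $B(h,h')=\zeta^{\ip{y}{y'}-\ip{x}{x'}}$ and
\[
  A(h,h')=d^{-n}\sum_{w\in W}\sgn(w)B(wh,h')
         =d^{-n}\zeta^{\ip{y}{y'}}\det\bigl(\zeta^{-x_ix'_j}\bigr)_{0\leq i,j\leq n}.
\]
The function $A$ is symmetric, and
\begin{equation}\label{eq:sym}
  A(wh,h')=\sgn(w)A(h,h'),\qquad A(-h,h')=\overline{A(h,h')}.
\end{equation}
Lifting $x,y$ to integer vectors with $|x|=|y|$, we also put
\[
  \vartheta(h)=\xi^{\ip{x}{x}-\ip{y}{y}}.
\]
The exponent is even, and equals $\sum_i(\phi(x_i)-\phi(y_i))$ for $\phi(k)=k^2+dk$.
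Since $\phi(k+d)\equiv\phi(k)$ modulo $2d$, the function $\vartheta$ is well defined.
It is $W$-invariant.

The next lemma amounts to the known unitarity of Malle's matrix \cite{malle,cuntz}.

\begin{lemma}\label{lem:unitary}
The matrix $A^+=(A(h,h'))_{h,h'\in H^+}$ is unitary.
\end{lemma}

\begin{proof}
Suppose that $(x,y)$ is in the kernel of the bicharacter $B$. Pairing it with
$(e_i,e_j)$ for $j\geq1$ shows that $x_0,\ldots,x_n,y_1,\ldots,y_n$ have a common
value $t$, and then $t=|x|-|y|=0$. So $B$ is non-degenerate, and the Fourier
transform $[h]\mapsto d^{-n}\sum_{h'}B(h,h')[h']$ is unitary on $\C[H]$. It commutes
with $W$, hence preserves the antisymmetric subspace. The vectors
$\sum_w\sgn(w)[wh]$, for $h\in H^+$, have equal norms and form an orthogonal basis
of this subspace. The matrix of the transform in this basis is $A^+$.
\end{proof}

\subsection{The family and its datum}

We recall Malle's definitions \cite[\S4]{malle}; see also \cite[\S3]{cuntz} and
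\cite[\S5]{double}. The family $\mathcal{F}$ consists of the $d$-symbols with entries
$\{0^{d-1},\ldots,(n-1)^{d-1},n^{n+1}\}$. Cut $Y=\{1,\ldots,nd+1\}$ into consecutive
blocks $Y_n,Y_0,\ldots,Y_{n-1}$, the first of size $n+1$ and the others of size
$d-1$. A symbol is encoded by a map $f\colon Y\to\{0,\ldots,d-1\}$, strictly
increasing on each block, with $\sum_af(a)\equiv n\binom d2$ modulo $d$. The entry
$j$ lies in the rows $f(Y_j)$.

Let $\tau=\prod_{0\leq k<l<d}(\zeta^k-\zeta^l)$, let
$\varepsilon(f)=(-1)^{\#\{a<b\,:\,f(a)<f(b)\}}$, and let $\zeta_*$ be a primitive
$12d$-th root of unity with $\zeta_*^{12}=\zeta$. The Fourier matrix and the diagonal
entries of $\mathbb{T}$ are
\begin{align*}
  \mathbb{S}_{f,g}&=\frac{(-1)^{n(d-1)}}{\tau^n}\,\varepsilon(f)\varepsilon(g)
    \prod_{j=0}^n\det\bigl(\zeta^{-f(a)g(b)}\bigr)_{a,b\in Y_j},\\
  \Fr(f)&=\zeta_*^{\,nd(1-d^2)-6\sum_a\phi(f(a))}.
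\end{align*}

Given $f$, let $x_0<\cdots<x_n$ be its values on $Y_n$. Put $y_0=0$, and for $j\geq1$
let $y_j$ be the only value which $f$ omits on $Y_{j-1}$. The congruence on $f$ reads
$|x|\equiv|y|$, so $f\mapsto(x,y)$ identifies $\mathcal{F}$ with $H^+$. The special
symbol is $o$. Let $D$ be the diagonal matrix with entries $\varepsilon(f)(-1)^{|y|}$.
The two evaluations in the next proof also appear in \cite{BR} and \cite[\S5]{double}.

\begin{lemma}\label{lem:malle}
We have $\mathbb{S}=DA^+D^{-1}$ and $\Fr=\vartheta$ on $H^+$.
\end{lemma}

\begin{proof}
The matrix $(\zeta^{-kl})_{0\leq k,l<d}$ is the Vandermonde matrix $(\zeta^{kl})$ with
its last $d-1$ rows reversed. Its determinant is thus
$(-1)^{\binom d2+\binom{d-1}2}\tau=(-1)^{d-1}\tau$, and its inverse is $(\zeta^{kl}/d)$.
By Cramer's rule, deleting row $k$ and column $l$ leaves the minor
$(-1)^{k+l}(-1)^{d-1}\tau\zeta^{kl}/d$. Substituting this for the blocks
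$Y_0,\ldots,Y_{n-1}$ gives the first formula. Next,
\[
  6\sum_{k=0}^{d-1}\phi(k)=d(1-d^2)+6d^2(d-1)\equiv d(1-d^2)\pmod{12d}.
\]
Hence $\Fr(f)=\zeta_*^{-6e}$ with $e=\sum_i(\phi(x_i)-\phi(y_i))$. As $e$ is even, this
is $\zeta^{-e/2}=\xi^e=\vartheta(x,y)$.
\end{proof}

\section{Comparison with the category}\label{sec:comparison}

\subsection{Simple objects as rotated symbols}

Let $r\in W$ be the rotation $(x_0,\ldots,x_n)\mapsto(x_1,\ldots,x_n,x_0)$, of sign
$(-1)^n$, and put
\[
  H^{\mathrm{cyc}}=H^+\sqcup rH^+\sqcup\cdots\sqcup r^nH^+.
\]
An element $h=(x,y)$ of $H$ lies in $H^{\mathrm{cyc}}$ exactly when $x$ has an integer
lift satisfying \eqref{eq:alcove}. This lift is unique up to a multiple of
$(d,\ldots,d)$. Choose one, lift $y$ so that $|y|=|x|$, and set
\[
  X_h=V_\eta[\nu],\qquad\text{where}\quad\eta+\rho=p(x),\quad\nu+\rho=p(y).
\]

\begin{proposition}\label{prop:dictionary}
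The map $h\mapsto X_h$ is a bijection $H^{\mathrm{cyc}}\to\Irr(\cZ)$ with $X_o=\one$.
The number $m=A(o,o)$ is non-zero, and
\[
  S_{X_h,X_{h'}}=\frac{A(h,h')}{m},\qquad \dim X_h=\frac{A(h,o)}{m},\qquad
  \theta_{X_h}=\vartheta(h).
\]
\end{proposition}

\begin{proof}
We have $\eta\in C$ and $\eta-\nu=x-y\in Q$. Other lifts give the same $\eta$ and change
$x-y$ by an element of $Q\cap d\Z^{n+1}=dQ$, so $X_h$ is well defined in $\Irr(\cZ)$.
Conversely, given $V_\eta[\nu]$, let $y$ be the integer vector with $y_0=0$ and
$p(y)=\nu+\rho$, and let $x=y+\eta-\nu$. Then $x$ satisfies \eqref{eq:alcove}, and
changing $\nu$ by an element of $dQ$ does not change $(x,y)$ modulo $d$. This is the
inverse map.

Since $|x|=|y|$ and $|x'|=|y'|$, the correction terms in \eqref{eq:proj} cancel:
\[
  \ip{w(\eta+\rho)}{\eta'+\rho}-\ip{\nu+\rho}{\nu'+\rho}=\ip{wx}{x'}-\ip{y}{y'}.
\]
So in \eqref{eq:ST} the numerator is $d^nA(h,h')$, the non-zero denominator is $d^nm$,
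and the twist is $\vartheta(h)$. Finally, $\dim X=S_{X,\one}$.
\end{proof}

The rows of $A^+$ are linearly independent by Lemma \ref{lem:unitary}. Together with
\eqref{eq:sym}, this shows:
\begin{equation}\label{eq:rows}
  \text{the rows of $X_h$ and $X_{h'}$ in $S$ are proportional}
  \iff h'\in\langle r\rangle h.
\end{equation}

\subsection{The symmetric center}

We use two general facts.
\begin{itemize}
\item A pointed braided fusion category is determined by its group of simple objects
and the scalars $c_{X,X}$ \cite[\S8.4]{egno}.
\item In a braided spherical fusion category, a simple object $X$ is transparent if and
only if $S_{X,Y}=\dim X\dim Y$ for all simple $Y$ \cite[Proposition 8.20.5]{egno}.
Equivalently, its row in $S$ is proportional to that of $\one$.
\end{itemize}
The second fact applies to $\cZ$. Indeed, multiplying the pivotal structure by the
character $\nu\mapsto\xi^{2\ip{\rho}{\nu}}$ of $P/dQ$ makes it spherical by Lemma
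\ref{lem:untwist}, and rescales both sides of the equality by the same factor.

\begin{theorem}\label{thm:center}
The transparent simple objects of $\cZ$ are the $I_k=X_{r^ko}$, for $0\leq k\leq n$.
They form a cyclic group, and
\[
  \theta_{I_k}=1,\qquad \dim I_k=c_{I_k,I_k}=(-1)^{nk}.
\]
This group acts freely on $\Irr(\cZ)$, and $(X_h)_{h\in H^+}$ is a set of
representatives of the orbits.
\end{theorem}

\begin{proof}
The first assertion is \eqref{eq:rows} for $h=o$. The element $r^ko$ lifts to
\[
  x=(k,\ldots,n,d,\ldots,d+k-1),\qquad y=\delta+kde_n,
\]
so $I_k$ has degree $kd\,p(e_n)$. As $p(e_n)$ has order $n+1$ in $P/Q$, these degrees are
distinct and form a cyclic subgroup of $P/dQ$. The object $I_k\otimes I_k^*$ is
transparent of degree $0$, hence a multiple of $\one$. It contains $\one$ exactly once,
because $I_k$ is simple. So $I_k$ is invertible, and comparing degrees gives
$I_k\otimes I_l\simeq I_{k+l}$, with indices modulo $n+1$. Proposition
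\ref{prop:dictionary} gives $\theta_{I_k}=\vartheta(o)=1$ and $\dim I_k=\sgn(r^k)$. For an
invertible object, $c_{X,X}$ is the scalar $\theta_X/\dim X$.

As $I_k$ is transparent, the row of $I_k\otimes X_h$ is $\dim I_k$ times that of $X_h$.
The $n+1$ simple objects $I_k\otimes X_h$ have distinct degrees, so by \eqref{eq:rows}
they are exactly the $n+1$ objects $X_{r^jh}$.
\end{proof}

The symmetric center is therefore pointed with group $\Z/(n+1)\Z$. Its self-braidings are
$1$ for even $n$ and $(-1)^k$ for odd $n$, as in $\Rep(\Z/(n+1)\Z)$ and
$\Rep\left(\Z/(n+1)\Z,\frac{n+1}{2}\right)$ respectively. This proves part (1) of Theorem
\ref{thm:main}.

\subsection{Renormalization}

The $\Z$-modular datum of $\cZ$, that is, of its modularization for even $n$ and of the
associated supercategory for odd $n$, is defined as follows (\cite{slightly},
\cite[\S4.2]{double}). Take a set $R\ni\one$ of representatives of the orbits in Theorem
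\ref{thm:center}. Let $\bar\one\in R$ be the object whose row in $S$ is proportional to
$(\dim X^*)_X$. Then
\[
  \tilde S=\frac{(S_{X,Y})_{X,Y\in R}}{\sqrt{\dim(\bar\one)\dim(\cZ)/(n+1)}},
  \qquad T=\operatorname{diag}(\theta_X)_{X\in R},
\]
where $\dim(\cZ)=\sum_{X\in\Irr(\cZ)}\dim X\dim X^*$. We take $R=(X_h)_{h\in H^+}$, which
is indexed by $\mathcal{F}$. The next result is part (2) of Theorem \ref{thm:main}.

\begin{theorem}
The object $\bar\one$ exists and is unique. The two values of the square root above are
$u/m$, where $u^2=(-1)^{n(n-1)/2}$. For either of them,
\[
  \mathbb{S}=u\,D\tilde SD^{-1}\qquad\text{and}\qquad\mathbb{T}=T.
\]
\end{theorem}

\begin{proof}
The weights of $X^*$ are opposite to those of $X$, so $\dim X^*=\overline{\dim X}$. The
row $o$ of $A^+$ has norm $1$, whence
\[
  \frac{\dim(\cZ)}{n+1}
  =\sum_{h\in H^+}\frac{A(o,h)\overline{A(o,h)}}{m\overline m}
  =\frac{1}{m\overline m}.
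\]
Reversing the last $n$ coordinates of $-\delta\equiv(0,d-1,\ldots,d-n)$ puts it in
increasing order. This permutation has sign $\sigma=(-1)^{n(n-1)/2}$ and sends $-o$ to an
element $o'\in H^+$. By \eqref{eq:sym}, $A(o',h)=\sigma\overline{A(o,h)}$ for all $h$. So
$\bar\one=X_{o'}$, which is unique by \eqref{eq:rows}, and
$\dim\bar\one=\sigma\overline m/m$.

The number under the square root is thus $\sigma/m^2$, and Proposition
\ref{prop:dictionary} gives $\tilde S=u^{-1}A^+$ and
$T=\operatorname{diag}(\vartheta(h))_{h\in H^+}$. Lemma \ref{lem:malle} concludes the
proof.
\end{proof}

\end{document}
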